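\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Lie}{Lie}

\title[Automorphism group schemes of irregular $K$-trivial varieties]{Automorphism group schemes of irregular varieties with numerically trivial canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

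\begin{abstract}
Let $X$ be a smooth projective variety with numerically trivial canonical class whose Albanese fibers have dimension at most $2$, for example any such threefold with $b_1\neq 0$. We prove that the automorphism group scheme of $X$ is smooth in characteristic $p\geq 7$, and that this bound is optimal. The Albanese fibers may be singular and carry vector fields. The main step is therefore a theorem of Rudakov--Shafarevich type for regular surfaces over imperfect fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $X$ be a smooth projective variety over $k$ with $K_X\equiv 0$, let $a\colon X\to \Alb_X$ be its Albanese morphism, and put $q(X):=\dim\Alb_X$. The work of Fan and Zhang \cite{FZ} gives a presentation
$$
X=(A\times F)/G,
$$
where $A$ is an Abelian variety, $F$ is a fiber of $a$, and $G\subseteq A$ is a finite subgroup scheme acting on $F$. For surfaces with $q(X)=1$, this is the description of bielliptic and quasi-bielliptic surfaces due to Bombieri and Mumford \cite{BM77,BM76}. Threefolds were studied by Chen, Wang, and Zhang \cite{CWZ24}.

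Over the complex numbers, $\Aut_X^\circ$ is an Abelian variety isogenous to $\Alb_X$, so $h^0(X,T_X)=q(X)$. In characteristic $p$, there can be further vector fields, and they exist exactly when $\Aut_X$ is not smooth. For surfaces, this happens only if $p\leq 3$: K3 surfaces have no vector fields by the theorem of Rudakov and Shafarevich \cite{RS}, and Martin \cite{Martin} computed the automorphism group schemes of all bielliptic and quasi-bielliptic surfaces. Our main result gives the optimal bound for irregular threefolds and, in every dimension, for Albanese fibers of dimension at most $2$.

\begin{Theorem}\label{Main}
Let $X$ be a smooth projective variety over $k$ with $K_X\equiv 0$ and $q(X)\geq \dim X-2$. Assume $p\geq 7$. Then:
\begin{enumerate}
\item $\Aut_X$ is smooth, $\Aut_X^\circ$ is an Abelian variety, and $h^0(X,T_X)=q(X)$.
\item The homomorphism $\Aut_X^\circ\to\Alb_X$ is an isogeny. The Lie algebra of its kernel is zero if $a$ is smooth, and has dimension $1$ otherwise.
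\end{enumerate}
\end{Theorem}

For $p\in\{2,3,5\}$, Claim (1) fails in every dimension $\geq 3$, see Section \ref{sec: examples}. The theorem has the following consequence for varieties that become irregular on an \'etale cover.

\begin{Corollary}\label{cor: etale}
Let $X$ be a smooth projective variety of dimension $n$ with $K_X\equiv 0$. Assume that $X$ has a connected finite \'etale cover $X'$ with $q(X')\geq n-2$. If $p\geq\max\{7,2n\}$, then $\Aut_X$ is smooth. In particular, for $p\geq 7$ this applies to every such threefold with an irregular \'etale cover.
\end{Corollary}

For surfaces, singular Albanese fibers and non-reduced automorphism group schemes disappear together, at $p=5$. This is no longer so for threefolds. In characteristic $11$, for instance, $F$ can be a singular surface with non-reduced automorphism group scheme (Example \ref{ex: 11}). Thus, Theorem \ref{Main} does not follow from the theory of smooth surfaces. We prove it by studying the generic fiber of $a$, which is regular but in general not smooth.

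For a scheme $S$ over a field $L$, we write $T_S$ for the sheaf of $L$-linear derivations of $\OO_S$. The following theorem replaces the theorem of Rudakov and Shafarevich over imperfect fields.

\begin{Theorem}\label{Surfaces}
Let $S$ be a regular projective surface over a field $L$ of characteristic $p\geq 7$, with $H^0(S,\OO_S)=L$ and $K_S\equiv 0$. Then $h^0(S,T_S)\leq 2$. If $S$ has two linearly independent commuting vector fields, then $S_{\Lb}$ is an Abelian surface.
\end{Theorem}

In other words, unless $S_{\Lb}$ is an Abelian surface, the Frobenius kernel of $\Aut_S$ is a form of one of the group schemes
$$
\{1\},\qquad \mu_p,\qquad \alpha_p,\qquad \alpha_p\rtimes\mu_p .
$$
The last one occurs for $p=11$, and both assertions of Theorem \ref{Surfaces} fail for $p=5$. We make no assumption on the singularities of $S_{\Lb}$, and in particular we do not assume that it is normal. For actions of $\mu_p$ and $\alpha_p$ on K3 surfaces with rational double points, see Matsumoto \cite{Matsumoto}.

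\begin{Remark}
As in \cite{RS}, we divide $S$ by vector fields and study the canonical class of the quotient. What makes this effective over an imperfect field is that every point at which $S$ is not smooth has degree divisible by $p$. We use this both for intersection numbers and for the second Chern class. We rely on results of Wang and Zhang \cite{WZ} and of Chen, Wang, and Zhang \cite{CWZ26}, recalled in Section \ref{sec: notation}. The proof of Proposition \ref{prop: dichotomy} uses an additive version of the twisted $\mu_p$-covers of \cite{CWZ26}.
\end{Remark}

\begin{Remark}
We do not treat Albanese fibers of dimension $\geq 3$. In particular, we prove nothing about simply connected Calabi--Yau threefolds. We also do not classify the non-reduced group schemes that occur for $p\leq 5$.
\end{Remark}

\section{Notation and generalities on regular surfaces}\label{sec: notation}

In Sections \ref{sec: notation}--\ref{sec: surfaces}, $S$ and $L$ are as in Theorem \ref{Surfaces}. The hypotheses descend to a finitely generated field of definition and are preserved by separable algebraic extensions. The conclusions do not depend on the ground field. Hence, we may assume that $L$ is separably closed and that $[L:L^p]$ is finite. Degrees and intersection numbers are taken over $L$. By Riemann--Roch, $D^2$ is even for every divisor $D$ on $S$.

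We use the following known results.
\begin{itemize}
\item[(A)] Every surface satisfying the hypotheses of Theorem \ref{Surfaces} is geometrically integral \cite[Theorem 1.2]{WZ}.
\item[(B)] If $S$ is not geometrically normal, then its Albanese variety is trivial and $K_S\sim 0$ \cite[Theorem 1.1]{CWZ26}.
\item[(C)] If the Albanese variety of $S$ is non-trivial, then $S$ is an Abelian surface or a diagonal quotient $(E\times C)/G$, where $E$ is an elliptic curve, $C$ is a curve, and $G\subseteq E$ is a finite subgroup scheme \cite[Theorem 1.4]{CWZ26}.
\item[(D)] Let $Y$ be a normal projective variety over a field $L'$ of characteristic $p$ with $H^0(Y,\OO_Y)=L'$, and let $Y'$ be the normalization of $(Y_{\overline{L'}})_{\rm red}$. Then the pullback of $K_Y$ is linearly equivalent to $K_{Y'}+(p-1)D$ for an effective Weil divisor $D$, which is non-zero unless $Y$ is geometrically normal. See \cite[Theorem 1.1]{PW} and \cite[Theorem 1.1]{TanakaBehavior}.
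\end{itemize}

For a normal, $\mathbb{Q}$-factorial, geometrically integral projective surface $Y$ over $L$, let $V(Y)$ be the minimal resolution of the normalization of $Y_{\Lb}$, and let $\rho\colon V(Y)\to Y$ be the natural map. By (D) and the minimality of the resolution,
\begin{equation}\label{eq: basechange}
\rho^*K_Y\equiv K_{V(Y)}+(\text{an effective $\mathbb{Q}$-divisor}).
\end{equation}
We put $V:=V(S)$.

The first lemma is a form of Tate's theorem on genus change.

\begin{Lemma}\label{lem: tate}
Let $C$ be a regular projective curve over a field $L'$ of characteristic $p\geq 7$ with $H^0(C,\OO_C)=L'$. If $\deg K_C\leq 2$, then $C$ is smooth.
\end{Lemma}

\begin{proof}
Otherwise, taking degrees in (D) gives $-2+(p-1)\leq 2$.
\end{proof}

Let $U\subseteq S$ be the smooth locus, which is dense by (A). Since $S$ is a local complete intersection over $L$, there is a canonical map $\Omega^2_{S/L}\to\omega_S$, and it is an isomorphism over $U$. Its double dual is an inclusion of invertible sheaves. Thus, there is an effective divisor $R$, disjoint from $U$, with
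\begin{equation}\label{eq: R}
\det T_S\cong\OO_S(R-K_S).
\end{equation}

\begin{Lemma}\label{lem: divisible}
Every closed point of $S\setminus U$ has degree divisible by $p$. In particular, if $M$ is supported on $R$, then $p$ divides $M\cdot D$ for every divisor $D$.
\end{Lemma}

\begin{proof}
A regular scheme of finite type over $L$ is smooth at its $L$-rational points. All other closed points have a residue field that is a non-trivial purely inseparable extension of $L$. Finally, $M\cdot D$ is the degree of a zero-cycle on $R$.
\end{proof}

\begin{Proposition}\label{prop: dichotomy}
The following hold:
\begin{enumerate}
\item If $H^1(V,\OO_V)\neq 0$, then $S_{\Lb}$ is a smooth Abelian or bielliptic surface.
\item If $H^1(V,\OO_V)=0$, then $H^1(S,\OO_S)=0$, and hence $\chi(\OO_S)\in\{1,2\}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For Claim (1), note that $\kappa(V)\leq 0$ by \eqref{eq: basechange}. As $p\geq 5$, the classification of surfaces shows that the Picard scheme of $V$ is reduced, so $\Alb_V\neq 0$. Composing the Albanese map of $V$ with a power of Frobenius, we obtain a non-constant rational map, defined over $L$, from $S$ to an Abelian variety. It can be resolved by blowing up closed points. The exceptional curves are projective lines and hence get contracted, so the map is a morphism.

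By (B), the surface $S_{\Lb}$ is normal, so its singular locus is finite. By (C), an Abelian variety of positive dimension acts on it with finite stabilizers. Hence, the singular locus is empty, and Claim (1) follows.

For Claim (2), let $e_1,\dots,e_r$ be a basis of $H^1(S,\OO_S)$ and let $P\to S$ be the $\mathbb{G}_a^r$-torsor with class $(e_1,\dots,e_r)$. Write the Frobenius pullback of $e_i$ as $\sum_j c_{ij}e_j$. The isogeny
$$
\lambda\colon\mathbb{G}_a^r\to\mathbb{G}_a^r,\qquad (z_i)_i\mapsto \Big(z_i^p-\sum_j c_{ij}z_j\Big)_i
$$
kills the class of $P$, so there is a $\lambda$-equivariant morphism $P\to\mathbb{A}^r$. Let $S'$ be its generic fiber, which is a scheme over $L_1:=L(t_1,\dots,t_r)$. Locally over $S_{L_1}$, it is given by equations
$$
z_i^p-\sum_j c_{ij}z_j+h_i=t_i,\qquad h_i\in\OO_S .
$$
Thus, $\psi\colon S'\to S_{L_1}$ is finite, and the monomials in the $z_i$ with all exponents smaller than $p$ form a local basis of $\psi_*\OO_{S'}$. The coordinates $z_i$ change by translations, so the transition matrices are unipotent and $\det\psi_*\OO_{S'}$ is trivial.

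The scheme $P$ is regular and integral, and $\omega_P$ is the pullback of $\omega_S$. Therefore, $S'$ is a regular projective surface with $K_{S'}\equiv 0$. By (A), it is geometrically integral over the field $L_2:=H^0(S',\OO_{S'})$.

Since $H^1(V,\OO_V)=0$, the map $V\to S$ lifts to $P$. The resulting map $V\to\mathbb{A}^r$ is constant. Let $\Omega$ be an algebraic closure of $L_1$. After translating the lift by a suitable element of $\mathbb{G}_a^r(\Omega)$, we obtain a morphism $V_\Omega\to S'$ over $S_{L_1}$. It induces an embedding $L_2\subseteq\Omega$ and a factorization
$$
V_\Omega\to S'\times_{L_2}\Omega\to S_\Omega
$$
of a birational morphism. The scheme in the middle is integral, so $S'\to S_{L_2}$ is birational. Hence, the map $L_2\otimes_{L_1}\OO_{S_{L_1}}\to\psi_*\OO_{S'}$ is generically an isomorphism. Both bundles have trivial determinant, so it is an isomorphism. This shows $S'\cong S_{L_2}$, so $P$ has a section over $S_{L_2}$. Then all $e_i$ vanish, that is, $r=0$. The last assertion follows from $h^2(S,\OO_S)=h^0(S,\omega_S)\leq 1$.
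\end{proof}

In the situation of Claim (1), Theorem \ref{Surfaces} holds, because a bielliptic surface in characteristic $p\geq 5$ has only a $1$-dimensional space of vector fields \cite[Table 1]{Martin}. Therefore, \emph{until the end of Section \ref{sec: surfaces}, we assume $H^1(V,\OO_V)=0$.}

\begin{Lemma}\label{lem: chern}
There is no exact sequence
$$
0\to\OO_U(D_1)\to T_U\to\OO_U(D_2)\to 0
$$
in which $D_1$ and $D_2$ are divisors on $S$ with $D_1\cdot D_2=0$. In particular, $T_U$ is not trivial.
\end{Lemma}

\begin{proof}
Let $c_2$ be the second Chern class of the virtual tangent bundle of $S$ over $L$. Riemann--Roch for local complete intersections \cite[Corollary 18.3.1]{Fulton} gives $\deg c_2=12\chi(\OO_S)$, which is $12$ or $24$. Given a sequence as in the statement, the class $c_2-D_1D_2$ restricts to zero in the Chow group of $U$. It is then represented by a zero-cycle on $S\setminus U$. By Lemma \ref{lem: divisible}, $p$ divides $24$, which is absurd.
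\end{proof}

\begin{Lemma}\label{lem: pencil}
Let $M\neq 0$ be an effective divisor with $M^2=0$ such that $|M|$ has no fixed components. Then $M$ is the pullback of a divisor under a morphism $\varphi\colon S\to\PP^1$ with $\varphi_*\OO_S=\OO_{\PP^1}$ whose generic fiber is smooth of genus $1$.
\end{Lemma}

\begin{proof}
The system $|M|$ has no base points. Let $\varphi\colon S\to B$ be the Stein factorization of the associated morphism. We have $H^1(B,\OO_B)\subseteq H^1(S,\OO_S)=0$, and the canonical class of the generic fiber has degree $0$. By Lemma \ref{lem: tate}, both $B$ and the generic fiber are smooth. Since $L$ is separably closed, $B\cong\PP^1$.
\end{proof}

For a fibration over $\PP^1$, we denote by $\Phi$ the pullback of the class of a rational point.

\section{Quotients by vector fields}\label{sec: quotients}

A \emph{foliation} on $S$ is a saturated subsheaf $\FF\subseteq T_S$ that is closed under brackets and $p$-th powers. The quotient $\pi\colon S\to Y:=S/\FF$ is purely inseparable of height $1$ and of degree $d:=p^{\operatorname{rk}\FF}$. The surface $Y$ is normal, projective, and geometrically integral. By \cite[Propositions 2.9 and 2.10]{PW}, we have $K_S\sim\pi^*K_Y+(p-1)c_1(\FF)$, and hence
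\begin{equation}\label{eq: quotient}
-\pi^*K_Y\equiv(p-1)\,c_1(\FF).
\end{equation}
If $\Gamma$ is a Weil divisor on $Y$, then $p\Gamma$ is Cartier, since it is defined by the $p$-th power of a local equation of $\pi^*\Gamma$.

\begin{Proposition}\label{prop: notbig}
Let $\FF$ be a foliation and let $Z$ be an effective divisor with $Z\equiv c_1(\FF)$. Assume that either $\FF$ has rank $1$, or $\FF=T_S$ and $Z=R$. Then every nef divisor $M$ with $0\leq M\leq Z$ satisfies $M^2=0$.
\end{Proposition}

\begin{proof}
Assume $M^2>0$. Since $M^2$ is even, Lemma \ref{lem: divisible} gives
\begin{equation}\label{eq: lower}
M^2\geq 2\ \text{ if } d=p,\qquad M^2\geq 2p\ \text{ if } d=p^2.
\end{equation}
Let $\mu\colon\widetilde Y\to Y$ be the minimal resolution over $L$, and write $\mu^*K_Y=K_{\widetilde Y}+\Delta$ with $\Delta\geq 0$. For a nef divisor $P$ on $\widetilde Y$, put $\Gamma:=\mu_*P$ and $N:=\pi^*\Gamma$. Then $N$ is nef, and \eqref{eq: quotient} yields
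\begin{equation}\label{eq: numbers}
N^2=d\,\Gamma^2\geq d\,P^2,\qquad (p-1)\,Z\cdot N=d\,(-K_{\widetilde Y}-\Delta)\cdot P .
\end{equation}
By the Hodge index theorem,
\begin{equation}\label{eq: hodge}
M^2\,N^2\leq(M\cdot N)^2\leq(Z\cdot N)^2 .
\end{equation}
As $Z\neq 0$, the divisor $K_{\widetilde Y}$ is not pseudo-effective. The minimal model program \cite{TanakaMMP} gives a birational morphism $\widetilde Y\to W$ to a regular surface that is a del Pezzo surface or a conic bundle.

\smallskip
\emph{Step 1: $W$ is not a del Pezzo surface.}
Assume that it is. Since $p\geq 5$, the surface $W_{\Lb}$ is a normal Gorenstein del Pezzo surface \cite[Theorem 1.5]{PW}. It is dominated by $V$, so it is not a cone over an elliptic curve. Hence, $\delta:=K_W^2\leq 9$ by \cite{HW}. Let $P$ be the pullback of $-K_W$. Then \eqref{eq: numbers} gives $N^2\geq d\delta$ and $(p-1)Z\cdot N\leq d\delta$. By \eqref{eq: hodge},
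$$
M^2\leq\frac{9d}{(p-1)^2}.
$$
For $p\geq 7$, the right-hand side is smaller than $2$ if $d=p$, and smaller than $13$ if $d=p^2$. This contradicts \eqref{eq: lower}.

Thus, there is a fibration $\widetilde Y\to B$ whose generic fiber is a conic. The curve $B$ is geometrically integral, so its $L$-points are dense. From now on, $P$ is the fiber over a general $L$-point. Then $P^2=0$, $-K_{\widetilde Y}\cdot P=2$, and no component of $P$ is contracted by $\mu$.

\smallskip
\emph{Step 2: We have $N^2>2$.}
Resolve the rational map $S\dashrightarrow B$ by blowing up closed points, of degrees $d_i$. Let $\sigma\colon\widetilde S\to S$ be the resulting morphism and let $E_i$ be the total transforms of the exceptional curves. Let $\widetilde S\to B'\to B$ be the Stein factorization, let $C$ be the generic fiber of $\widetilde S\to B'$, and let $\widetilde N$ be the fiber over an $L$-point of $B'$. Put $N':=\sigma_*\widetilde N$, so that $N\equiv\deg(B'/B)\,N'$.

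Write $\widetilde N=\sigma^*N'-\sum m_iE_i$. The integers $m_i$ are non-negative, since $\widetilde N$ is nef. From $\widetilde N^2=0$ and $K_{\widetilde S}\equiv\sum E_i$, we get
$$
0\leq\deg K_C=\sum d_im_i\leq\sum d_im_i^2=N'^2\leq N^2 .
$$
If $N^2\leq 2$, then $C$ is smooth of genus $1$ or $2$ by Lemma \ref{lem: tate}. This is impossible, because $C$ is a purely inseparable cover of a conic.

\smallskip
\emph{Step 3: The case $d=p$.}
By \eqref{eq: numbers}, we have $Z\cdot N\leq 2p/(p-1)<3$, so $Z\cdot N\leq 2$. Now \eqref{eq: lower} and \eqref{eq: hodge} give $N^2\leq 2$, contradicting Step 2.

\smallskip
\emph{Step 4: The case $d=p^2$.}
By Step 2, we have $\Gamma^2>0$. Since $p\Gamma$ is Cartier, this implies $\Gamma^2\geq 1/p$. The integer $R\cdot N$ is positive by \eqref{eq: hodge}, divisible by $p$ by Lemma \ref{lem: divisible}, and at most $2p^2/(p-1)<3p$ by \eqref{eq: numbers}. Moreover, \eqref{eq: lower} and \eqref{eq: hodge} give
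$$
2p^3\,\Gamma^2\leq(R\cdot N)^2 .
$$
This excludes $R\cdot N=p$. Hence, $R\cdot N=2p$, and therefore
\begin{equation}\label{eq: tight}
\Gamma^2\leq\frac 2p,\qquad \Delta\cdot P=\frac 2p .
\end{equation}

As $\Gamma^2>P^2$, there is a $\mu$-exceptional curve $E$ with $s:=P\cdot E>0$. Put $e:=-E^2$. Let $m$ and $b$ be the coefficients of $E$ in $\mu^*\Gamma$ and in $\Delta$, respectively. From $\mu^*\Gamma\cdot E=0$ we get $me\geq s$, so
$$
\Gamma^2=\mu^*\Gamma\cdot P\geq ms\geq s^2/e .
$$
The degree of the field $H^0(E,\OO_E)$ divides $s$, so $\chi(\OO_E)\leq s$. Thus, $(K_{\widetilde Y}+\Delta)\cdot E=0$ and adjunction give
$$
be\geq K_{\widetilde Y}\cdot E=e-2\chi(\OO_E)\geq e-2s .
$$
Altogether, $\Delta\cdot P\geq bs\geq s-2s^2/e\geq 1-2\Gamma^2$. By \eqref{eq: tight}, we obtain $2/p\geq 1-4/p$, that is, $p\leq 6$. This contradiction finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{Surfaces}}\label{sec: surfaces}

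Put $\fh:=H^0(S,T_S)$ and assume $\dim\fh\geq 2$. We have to show that $\fh$ is non-abelian of dimension $2$. We distinguish two cases, according to the rank of the subsheaf of $T_S$ generated by $\fh$.

\subsection{Rank one}
Let $\FF$ be the saturation of this subsheaf. It is invertible, and it is a foliation because $\fh$ is closed under $p$-th powers. We have $\fh=H^0(S,\FF)$. By Proposition \ref{prop: notbig}, the moving part of $|\FF|$ has self-intersection $0$. Hence, Lemma \ref{lem: pencil} provides a fibration $\varphi\colon S\to\PP^1$ such that $\FF(-\Phi)$ has a non-zero section.

First, we show that the map $d\varphi\colon\FF\to\varphi^*T_{\PP^1}$ is non-zero. Otherwise, $\varphi$ factors through $Y=S/\FF$. The generic fiber of $Y\to\PP^1$ is then the Frobenius twist of the generic fiber of $\varphi$, so $V(Y)\to\PP^1$ is an elliptic fibration. By \eqref{eq: basechange} and \eqref{eq: quotient}, the class $-K_{V(Y)}-(p-1)\Phi$ is pseudo-effective. On the other hand, $\chi(\OO_{V(Y)})\geq 0$, so $K_{V(Y)}+2\Phi$ is pseudo-effective by the canonical bundle formula \cite[Theorem 2]{BM77}. Adding the two classes gives $p\leq 3$, a contradiction.

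Therefore, $d\varphi$ embeds $\fh$ into the $3$-dimensional Lie algebra $H^0(\PP^1,T_{\PP^1})$. This Lie algebra has no abelian subalgebra of dimension $2$, since $p\neq 2$. If the embedding were bijective, then $T_S\to\varphi^*T_{\PP^1}$ would be surjective, and we would get an exact sequence
$$
0\to\OO_U(-K_S-2\Phi)\to T_U\to\OO_U(2\Phi)\to 0 .
$$
This contradicts Lemma \ref{lem: chern}. Hence, $\fh$ is non-abelian of dimension $2$.

\subsection{Rank two}
Let $v,w\in\fh$ be generically independent. By \eqref{eq: R}, $v\wedge w$ is a non-zero section of $\OO_S(R-K_S)$. If $R=0$, then this section has no zeros and $T_U$ is trivial, contradicting Lemma \ref{lem: chern}. Thus, $R\neq 0$. In particular, $S_{\Lb}$ is not normal, and $\omega_S$ has a global generator $\omega$ by (B). We regard $\omega$ as a rational $2$-form, and $H^0(S,\OO_S(R))$ as a space of rational functions. We obtain an alternating map
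\begin{equation}\label{eq: pairing}
\fh\times\fh\to H^0(S,\OO_S(R)),\qquad (u,u')\mapsto\omega(u,u').
\end{equation}
By Lemma \ref{lem: chern}, \emph{no value of this map is a non-zero constant}. In particular, $f:=\omega(v,w)$ is not constant.

\begin{Lemma}\label{lem: weierstrass}
The functions $1$ and $f$ form a basis of $H^0(S,\OO_S(R))$, and $f$ defines a morphism $S\to\PP^1$ with smooth generic fiber. Over $\Lb(f)$, this fiber has an equation
$$
y^2=x^3+a_4x+a_6,\qquad a_i\in\Lb[f],\quad\deg a_i\leq i,
$$
in which $a_4$ and $a_6$ are not both constant. Moreover, $\omega$ is a constant multiple of $df\wedge dx/y$.
\end{Lemma}

\begin{proof}
Let $M\leq R$ be the smallest effective divisor with $H^0(S,\OO_S(M))=H^0(S,\OO_S(R))$. Then $M\neq 0$, and $|M|$ has no fixed components. By Proposition \ref{prop: notbig} and Lemma \ref{lem: pencil}, $M$ is the pullback of a divisor of some degree $c\geq 1$ under a fibration $\varphi\colon S\to\PP^1$ whose generic fiber is smooth of genus $1$.

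Let $Y:=S/T_S$. Then $V(Y)$ is the Frobenius twist of $V$, and $\pi$ induces the relative Frobenius $V\to V(Y)$. Under this map, $K_{V(Y)}$ pulls back to $pK_V$. Thus, \eqref{eq: basechange} and \eqref{eq: quotient} show that
\begin{equation}\label{eq: anticanonical}
-K_V-\frac{p-1}{p}\,c\,\Phi\quad\text{is pseudo-effective.}
\end{equation}
Since $H^1(V,\OO_V)=0$, the surface $V$ is rational. Let $V_0$ be the relatively minimal model of the elliptic fibration $V\to\PP^1$. It is a Halphen surface, so $\Phi\sim-mK_{V_0}$ for some $m\geq 1$, and the fibration has a section if $m=1$. Pushing \eqref{eq: anticanonical} forward to $V_0$ gives $1/m\geq c(p-1)/p$. Hence, $c=m=1$.

From $c=1$ we see that $1,f$ is a basis and that $f$ is a coordinate on $\PP^1$, with $M$ the fiber over $\infty$. From $m=1$ we get a Weierstrass equation of the required shape. The form $df\wedge dx/y$ has divisor $-\Phi_\infty$ on $V_0$, where $\Phi_\infty$ is the fiber over $\infty$.

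On the normalization of $S_{\Lb}$, the divisor of $\omega$ is minus the conductor. By the negativity lemma, $\omega$ has no zeros on the minimal resolution $V$, and hence none on $V_0$. Its polar divisor on $V_0$ lies in $|\Phi|$, so it is a single fiber. Since $S_{\Lb}$ is not normal along $M$, the form $\omega$ has a pole on $V$ over $\infty$. It is therefore not regular along $\Phi_\infty$ on $V_0$. Thus, $\omega$ and $df\wedge dx/y$ have the same divisor.
\end{proof}

Now we show $\dim\fh=2$. Otherwise, choose a $3$-dimensional subspace $\fh'\subseteq\fh$ containing $v$ and $w$. Every element of $\bigwedge^2\fh'$ is decomposable, so the values of \eqref{eq: pairing} on $\fh'$ form a linear subspace of $\langle 1,f\rangle$. This subspace does not contain $1$, so it has dimension $1$. An alternating form on a $3$-dimensional space is degenerate. Hence, there is $0\neq u\in\fh'$ with $u\wedge v=u\wedge w=0$. This is impossible, as $v$ and $w$ are generically independent.

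Finally, assume that $\fh$ is abelian. Since $\Aut_S$ acts on $H^0(S,\omega_S)=L\omega$, there is a linear form $\delta\colon\fh\to L$ such that the Lie derivative of $\omega$ along $u$ is $\delta(u)\omega$. Changing the basis of $\fh$, which only rescales $f$, we may assume $\delta(v)=0$. As $[v,w]=0$, differentiating $f=\omega(v,w)$ gives
$$
v(f)=0,\qquad w(f)=\delta(w)f .
$$
We have $\delta(w)\neq 0$, because $df\neq 0$. By Lemma \ref{lem: weierstrass}, $f=\omega(v,w)$ is a constant multiple of $w(f)v(x)/y$. Hence, after rescaling $v$ by an element of $\Lb^\times$, we have $v(x)=y$.

Both $v$ and $w$ are regular derivations of the elliptic curve $y^2=x^3+a_4x+a_6$ over $\Lb(f)$, and $v$ vanishes nowhere on it. Choose $h\in\Lb(f)$ such that $w':=w+hv$ preserves the maximal ideal of the origin. Then $w'$ still commutes with $v$, and it does not increase pole orders at the origin. Thus, $w'(x)=\alpha x+\beta$ with $\alpha,\beta\in\Lb(f)$, and
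$$
w'(y)=w'(v(x))=v(w'(x))=\alpha y .
$$
Applying $w'$ to the Weierstrass equation, we get
$$
2\alpha(x^3+a_4x+a_6)=(3x^2+a_4)(\alpha x+\beta)+w(a_4)x+w(a_6).
$$
The coefficients of $x^3$ and $x^2$ give $\alpha=\beta=0$, and then $w(a_4)=w(a_6)=0$. Hence, $a_4$ and $a_6$ are polynomials in $f^p$. Their degrees are at most $6<p$, so they are constant. This contradicts Lemma \ref{lem: weierstrass} and proves Theorem \ref{Surfaces}. \qed

\section{Proof of Theorem \ref{Main}}\label{sec: main}

Let $X$ be as in Theorem \ref{Main}, and put $q:=q(X)$ and $F:=a^{-1}(0)$. We use two results of Fan and Zhang. First, $a$ is surjective with $a_*\OO_X=\OO_{\Alb_X}$ \cite[Corollary 1.3]{FZ}. Second, there are an isogeny $A'\to\Alb_X$ and an isomorphism
$$
X\times_{\Alb_X}A'\cong F\times A'
$$
over $A'$ which respects a relative polarization of $a$ \cite[Theorem 1.1, Proposition 3.5, and Theorem 4.1]{FZ}. We also use the theorem of Nishi and Matsumura \cite{Matsumura}: if an Abelian variety $B$ acts faithfully on $X$, then the induced homomorphism $B\to\Alb_X$ has finite kernel.

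\begin{Lemma}\label{lem: action}
There is an Abelian variety $A\subseteq\Aut_X^\circ$ such that $A\to\Alb_X$ is an isogeny. If $G$ is its kernel, then $X\cong(A\times F)/G$.
\end{Lemma}

\begin{proof}
Let $G'$ be the kernel of $A'\to\Alb_X$. Its action on $F\times A'$ is described by a morphism from $G'\times A'$ to the automorphism group scheme of the polarized scheme $F$. This group scheme is affine, so the morphism factors through $G'$. Hence, the translation action of $A'$ on $F\times A'$ commutes with $G'$ and descends to $X$. We take for $A$ the image of $A'$ in $\Aut_X^\circ$. The last assertion holds because $a\colon X\to A/G$ is $A$-equivariant.
\end{proof}

Put $\fg:=H^0(X,T_X)=\Lie\Aut_X$, and let $\fh$ be the kernel of $da\colon\fg\to\Lie\Alb_X$. Since ${\rm GL}(\fg)$ is affine, the adjoint action of $A$ on $\fg$ is trivial. In particular, $\Lie G=\fh\cap\Lie A$ lies in the center of $\fh$.

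\begin{proof}[Proof of Theorem \ref{Main}]
We will show that $\dim\fg\leq q$. Since $\dim A=q$, this implies that $\Aut_X$ is smooth with $\Aut_X^\circ=A$. Along the way, we determine $\Lie G$.

First, assume that $a$ is not smooth. Let $S$ be the generic fiber of $a$, over the function field $L$ of $\Alb_X$. It is regular, with $H^0(S,\OO_S)=L$ and $K_S\equiv 0$. It is not smooth, because $A$ permutes the closed fibers transitively. By Lemma \ref{lem: tate}, $S$ is a surface.

The map $da\colon\fg\to\Lie\Alb_X$ is not surjective, since otherwise $a$ would be smooth. This has two consequences:
\begin{equation}\label{eq: count}
\dim\fg\leq\dim\fh+q-1,\qquad \Lie G\neq 0 .
\end{equation}
We claim that $\fh\otimes_kL\to H^0(S,T_S)$ is injective. Otherwise, take a shortest relation $\sum g_iv_i=0$ with $g_i\in L$, $g_1=1$, and $v_i\in\fh$ linearly independent over $k$. The $v_i$ are invariant under $A(k)$, so the $g_i$ are invariant as well, by minimality. Then the $g_i$ are constant, a contradiction.

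By Theorem \ref{Surfaces}, the Lie algebra $\fh$ has dimension at most $1$, or it is non-abelian of dimension $2$. In the second case its center is zero, which contradicts $\Lie G\neq 0$. Hence, $\fh=\Lie G$ has dimension $1$, and \eqref{eq: count} gives $\dim\fg\leq q$.

Next, assume that $a$ is smooth. It suffices to show $\fh=0$. The fiber $F$ is a point, an elliptic curve, or a minimal surface of Kodaira dimension $0$. We note that $B:=\Aut_F^\circ$ is an Abelian variety of dimension at most $2$. Indeed, K3 surfaces have no vector fields \cite{RS}, the same then holds for Enriques surfaces since $p\neq 2$, and the bielliptic case is covered by \cite[Table 1]{Martin}.

The elements of $\fh$ are $A$-invariant, so restriction to $F$ embeds $\fh$ into $(\Lie B)^G$. The conjugation action of $G$ on $B$ factors through a finite group of automorphisms of the Abelian variety $B$. The order of this group is prime to $p$, because an automorphism of order $p$ requires $p-1\leq 2\dim B\leq 4$. Hence, the fixed scheme $B^G$ is smooth, and its identity component $B_0$ is an Abelian variety with Lie algebra $(\Lie B)^G$. It acts faithfully on $X=(A\times F)/G$ and trivially on $\Alb_X$. By the theorem of Nishi and Matsumura, $B_0=0$. Thus, $\fh=0$.
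\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: etale}]
We may assume that $X'\to X$ is Galois with group $\Pi$. By Theorem \ref{Main}, $A:=\Aut_{X'}^\circ$ is an Abelian variety of dimension $q(X')\leq n$, and $H^0(X,T_X)=(\Lie A)^\Pi$.

Assume that some $g\in\Pi$ acts on $A$ with order $p$. Then $p-1\leq 2\dim A$. Since $p\geq 2n+1$, this forces $p=2n+1$ and $\dim A=n$. In this case, $X'$ is an Abelian variety, and the characteristic polynomial of the linear part of $g$ is the $p$-th cyclotomic polynomial. Thus, $g$ has a fixed point on $X'$, which is absurd.

Hence, $\Pi$ acts on $A$ through a group of order prime to $p$, and $A^\Pi$ is smooth of dimension $h^0(X,T_X)$. It acts on $X$ with finite kernel, so $\Aut_X$ is smooth.
\end{proof}

\section{Examples}\label{sec: examples}

We use the following observation. Let a finite subgroup scheme $G$ of an elliptic curve $E$ act on a Gorenstein projective surface $F$ with trivial dualizing sheaf. Assume that $F$ is covered by two invariant open subsets, of which the first is smooth and the second is a $G$-torsor over a smooth surface. Then $X:=(E\times F)/G$ is an $E$-torsor over the smooth stack $[F/G]$. Hence, $X$ is a smooth projective threefold, and $K_X\equiv 0$.

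\begin{Example}[Characteristic $11$]\label{ex: 11}
Let $S$ be the Weierstrass model over $\PP^1_{k(s)}$ given by
$$
y^2=x^3+x+st^{11}.
$$
In the chart $u=1/t$, $x'=u^4x$, $y'=u^6y$, the equation reads $y'^2=x'^3+u^8x'+su$. The surface $S$ is smooth along the fibers over $0$ and $\infty$, and differentiating with respect to $s$ shows that it is regular elsewhere. We have $K_S\sim 0$. The derivations $\partial_t$ and $t\partial_t$ preserve the equation and are regular in both charts. By Theorem \ref{Surfaces}, they span $H^0(S,T_S)$. So the non-abelian case of that theorem occurs.

Let $F$ be the surface over $k$ obtained by setting $s=1$. It is a K3 surface with two singularities of type $A_{10}$. The group scheme $\mu_{11}$ acts on $F$ by scaling $t$. Over $t\neq 0,\infty$, the action is free with smooth quotient. For an ordinary elliptic curve $E$, the threefold $X=(E\times F)/\mu_{11}$ is smooth, with $K_X\equiv 0$ and $q(X)=1$. All of its Albanese fibers are singular and have two independent vector fields. Nevertheless, $\Aut_X^\circ=E$ by Theorem \ref{Main}.
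\end{Example}

\begin{Example}[Characteristic $5$]\label{ex: 5}
Let $S$ be the double plane
$$
z^2=x_0^5x_1+x_2^6+sx_1^6
$$
over $k(s)$. The total space over $\mathbb{A}^1_s$ is smooth, so $S$ is regular. We have $K_S\sim 0$ and $H^1(S,\OO_S)=0$. The three vector fields $x_i\partial_{x_0}$ are linearly independent, and $x_1\partial_{x_0}$ commutes with $x_2\partial_{x_0}$. Thus, both assertions of Theorem \ref{Surfaces} fail.

Let $F$ be the rational surface obtained by setting $s=0$, and let $\alpha_5$ act on $F$ by $x_0\mapsto x_0+\varepsilon x_1$. The surface $F$ is smooth along $x_1=0$. On $x_1\neq 0$, the action is free with smooth quotient. For a supersingular elliptic curve $E$, the threefold $X=(E\times F)/\alpha_5$ is smooth, with $K_X\equiv 0$ and $q(X)=1$. Since $X$ is not ruled, $\dim\Aut_X=1$ by \cite{Matsumura}. The vector field $x_2\partial_{x_0}$ descends to $X$. It does not lie in $\Lie E$, whose restriction to $F$ is spanned by $x_1\partial_{x_0}$. Hence, $\Aut_X$ is not smooth.
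\end{Example}

In characteristics $2$ and $3$, there are bielliptic surfaces with non-reduced automorphism group scheme \cite[Table 1]{Martin}. Taking products of these surfaces, and of the threefold of Example \ref{ex: 5}, with Abelian varieties shows that Theorem \ref{Main} fails for each $p\leq 5$ in every dimension $\geq 3$.

\end{document}
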